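# A short proof of the optimal decay rate near the Oseen vortex filament

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Zhang and Zhang proved that small non-axisymmetric perturbations of the Oseen filament of large circulation $\alpha$ decay like $t^{-\kappa\sqrt\alpha}$. We give a short proof that includes the spectral estimate they import. The nonlinear argument consists of one bilinear estimate and a scalar recursion. The proof also identifies the threshold value $(16\pi)^{-1/2}$ of $\kappa$.

## 1. Results

Let $(\xi,z)\in\mathbb R^2\times\mathbb T$ and $\tau=\log t\ge0$ be the self-similar variables, and let $(r,\varphi)$ be polar coordinates for $\xi$. Put
$$G=\tfrac1{4\pi}e^{-r^2/4},\qquad \Omega^G=Ge_z,\qquad L=\Delta+\tfrac12\xi\cdot\nabla+1,\qquad \bar\nabla=(\nabla,e^{\tau/2}\partial_z),$$
$$U[\Omega]=\bar\nabla\times(-\bar\nabla\cdot\bar\nabla)^{-1}\Omega,\qquad Q_\tau(\Omega,\Omega')=\bar\nabla\times\big(U[\Omega]\times\Omega'\big).$$
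Then $U[\Omega^G]=(v^G,0)$, where $v^G=(1-e^{-r^2/4})\xi^\perp/(2\pi r^2)$. A divergence-free perturbation $\Omega$ of the vorticity $\alpha\Omega^G$ solves
$$\partial_\tau\Omega=(L+e^\tau\partial_z^2)\Omega+\alpha Q_\tau(\Omega^G,\Omega)+\alpha Q_\tau(\Omega,\Omega^G)+Q_\tau(\Omega,\Omega).\tag{1}$$
This is the system of [LZZ] in curl form. The constraints are
$$\bar\nabla\cdot\Omega=0,\qquad \int\Omega^z\,d\xi\, dz=0,\qquad \int\xi\,\Omega^z\,d\xi\, dz=0.\tag{2}$$

Let $Y=L^2(\mathbb R^2,G^{-1}d\xi)$. For $\Omega=\sum_n\Omega^{(n)}(\xi)e^{inz}$, set
$$\|\Omega\|_\tau=\sum_{n\in\mathbb Z}e^{(e^\tau-1)|n|/2}\,\|\Omega^{(n)}\|_Y.$$
Thus $\|\cdot\|_0$ is the norm of the Wiener space $B_z(Y)$. Write $\Omega_0$ for the field obtained by averaging the cylindrical components of $\Omega$ in $\varphi$, and put $\Omega_{\ne}=\Omega-\Omega_0$. Set $\kappa_*=(16\pi)^{-1/2}$.

**Theorem 1.** *Let $0<\kappa<\kappa_*$. There is $\alpha_0(\kappa)$ such that, for each $\alpha\ge\alpha_0$, there are $\varepsilon_\alpha,C_\alpha>0$ with the following property. If $\Omega(0)$ satisfies (2) and $\|\Omega(0)\|_0\le\varepsilon_\alpha$, then (1) has a unique solution in $C([0,\infty);B_z(Y))$. For all $\tau\ge0$ it satisfies (2) and*
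$$\|\Omega(\tau)\|_\tau\le C_\alpha e^{-\tau/2}\|\Omega(0)\|_0,\qquad \|\Omega_{\ne}(\tau)\|_\tau\le C_\alpha e^{-\kappa\sqrt\alpha\,\tau}\|\Omega_{\ne}(0)\|_0.\tag{3}$$

Let $\Lambda w=v^G\cdot\nabla w+\nabla^\perp\Delta^{-1}w\cdot\nabla G$. Consider $-L+\alpha\Lambda$ on the functions in $Y$ with zero angular mean and zero first moments. Let $\Sigma(\alpha)$ be the infimum of the real part of its spectrum.

**Theorem 2.** *As $|\alpha|\to\infty$, $\Sigma(\alpha)/\sqrt{|\alpha|}\to\kappa_*$. Theorem 1 is false for every $\kappa>\kappa_*$.*

### Previous results

Stability for every circulation is due to Gallay and Wayne [GW] in the plane, and to Bedrossian, Germain and Harrop-Griffiths [BGH] for the filament. Prochazka and Pullin [PP] observed the growth of $\Sigma$ like $\sqrt\alpha$ numerically. Li, Wei and Zhang [LWZ] proved $\Sigma\ge c\sqrt\alpha$.

The strongest results I know are Theorems 1.1 and 1.4 of Li, Zhang and Zhang [LZZ]. The second states $c\sqrt\alpha\le\Sigma\le C\sqrt\alpha$. The first is Theorem 1 with an unspecified $\kappa>0$ and with (3) replaced by
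$$\frac{e^{\tau/2}}{1+\tau}\|\mathcal M_\tau\Omega_0\|_0+e^{\kappa\sqrt\alpha\,\tau}\|\mathcal M_\tau\Omega_{\ne}\|_0\le C_\alpha\|\Omega(0)\|_0,\qquad \mathcal M_\tau=e^{(e^{\tau/2}-1)|D_z|}.$$
This follows from (3), because $e^{\tau/2}-1\le(e^\tau-1)/2$.

### What is new

The proof in [LZZ] imports the spectral bound of [LWZ] and the Biot–Savart remainder estimates of [BGH]. It compares every axial Fourier mode with the planar operator. It then proves decay and $L^p$–$L^q$ smoothing for the resulting nonautonomous propagator, and closes the argument in a norm with six components.

Here one heat estimate gives a time-step map, and a scalar recursion gives (3). No remainder estimates or auxiliary derivative norms are needed. Spectral theory enters only for $z$-independent divergence-free fields. There, one lemma about a radial operator covers all components and all angular modes. No result of [LZZ], [LWZ] or [BGH] is assumed.

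The conclusion is also stronger. The factor $1+\tau$ disappears, the axial weight is larger, and $\Omega_{\ne}$ is controlled by its own initial value. I know of no earlier proof of the limit in Theorem 2.

Several ideas are borrowed:

- Complex scaling [AC] was brought to this problem by [GGN] and [LWZ].
- The trigonometric splitting in Lemma 5 and the transform in Lemma 6 come from [LWZ]. Both are derived here in a short form.
- The scalar $\xi\cdot W^h$ in Section 4 comes from Gallay and Maekawa [GM].
- The fast decay of nonzero axial modes is a standard tool in layers; see [GR].

Sections 2–4 prove Theorem 1. Section 5 is needed only for optimality.

### Standard facts

**(F1)** The operator $G^{-1/2}LG^{1/2}=\Delta-r^2/16+1/2$ is a harmonic oscillator. Hence $L\le0$ is self-adjoint in $Y$ with compact resolvent, and $L\le-1/2$ on functions of integral zero. For $f\in D(L)$ we have $rf\in Y$ and $\|\nabla f\|_Y^2=\langle(1-L)f,f\rangle_Y$.

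**(F2)** A perturbation of $L$ with relative bound zero has compact resolvent and generates an analytic semigroup. On a closed invariant subspace, its growth bound is the supremum of the real parts of its eigenvalues there [EN, §§III.2, IV.3].

**(F3)** A holomorphic family of Fredholm operators of index zero on a domain in $\mathbb C$ is either nowhere invertible, or invertible off a discrete set (the analytic Fredholm theorem).

**(F4)** For $m\ge1$, the operator $-\partial_r^2+(m^2-\frac14)r^{-2}+r^2/16$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ [RS, Theorems X.7–X.10].

## 2. The nonlinear argument

Let $\Pi$ be the average in $z$. On $z$-independent fields, the linear part of (1) is the autonomous operator
$$\mathcal AW=LW+\alpha Q(\Omega^G,W)+\alpha Q(W,\Omega^G).$$
Let $Z\subset Y^3$ be the space of $z$-independent fields satisfying (2). The following is proved in Section 4.

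**Proposition 3.** *If $0<\kappa<\kappa_*$ and $\alpha\ge\alpha_0(\kappa)$, then for $W\in Z$ and $t\ge0$,*
$$\|e^{t\mathcal A}W\|_Y\le C_\alpha e^{-t/2}\|W\|_Y,\qquad \|e^{t\mathcal A}W_{\ne}\|_Y\le C_\alpha e^{-\kappa\sqrt\alpha\,t}\|W_{\ne}\|_Y.$$

### The bilinear estimate

Let $S(\tau,\tau')=e^{(\tau-\tau')L}e^{(e^\tau-e^{\tau'})\partial_z^2}$. This is the heat flow in self-similar variables.

**Lemma 4.** *If $\tau'\ge0$ and $t=\tau-\tau'\in(0,1]$, then*
$$\|S(\tau,\tau')W\|_\tau\le\|W\|_{\tau'},\qquad \|S(\tau,\tau')Q_{\tau'}(W,W')\|_\tau\le Ct^{-3/4}\|W\|_{\tau'}\|W'\|_{\tau'}.$$
*If $S$ is replaced by $(1-\Pi)S$, both bounds gain a factor $\exp(-te^{\tau'}/4)$. The bounds also hold with all norms replaced by $\|\cdot\|_0$.*

*Proof.* Let $\eta$ be dual to $\xi$. The Biot–Savart symbol is bounded by $|\eta|^{-1}$, uniformly in $n$ and $\tau'$. The embeddings $Y\subset L^{4/3}\subset\dot H^{-1/2}$ and $\dot H^{1/2}\subset L^4$ therefore give
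$$\|U[W]^{(n)}\|_{L^4}\le C\|W^{(n)}\|_Y.\tag{4}$$
By Hölder's inequality, $F=U[W]\times W'$ satisfies
$$\|G^{-1/2}F^{(n)}\|_{L^{4/3}}\le C\sum_m\|W^{(m)}\|_Y\|W'^{(n-m)}\|_Y.$$

By (F1), the kernel of $G^{-1/2}e^{tL}G^{1/2}$ is dominated by $e^{t/2}$ times the heat kernel, and $\|\nabla e^{tL}\|_{Y\to Y}\le Ct^{-1/2}$. Since $e^{tL}\nabla=e^{-t/2}\nabla e^{tL}$, we obtain
$$\|e^{tL}(\bar\nabla\times F)^{(n)}\|_Y\le Ct^{-1/4}(t^{-1/2}+\ell)\,\|G^{-1/2}F^{(n)}\|_{L^{4/3}},\qquad \ell=e^{\tau'/2}|n|.$$

Axial diffusion absorbs both the growth of the weight and the factor $\ell$:
$$e^{(e^\tau-e^{\tau'})(|n|/2-n^2)}\le e^{-t\ell^2/2},\qquad (t^{-1/2}+\ell)e^{-t\ell^2/2}\le Ct^{-1/2}e^{-t\ell^2/4}.$$
Now sum over $n$, using $L\le0$, the submultiplicativity of the weight, and $\ell^2\ge e^{\tau'}$ for $n\ne0$. ∎

For $z$-independent $W$ we have $Q(W,\Omega^G)=-(U[W]\cdot\bar\nabla G)e_z$. So (4) gives $\|(\mathcal A-L)W\|_Y\le C_\alpha\|(1-L)^{1/2}W\|_Y$, and (F2) applies to $\mathcal A$.

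### One time step

On $[jh,(j+1)h]$, write (1) with datum $W$ in Duhamel form:
$$\Omega=S(\cdot,jh)W+I_1\Omega+I_2(\Omega,\Omega).\tag{5}$$
Here $I_1$ collects the two terms containing $\alpha$. For functions continuous in $B_z(Y)$, (5) is equivalent to (1) in distributions. Uniqueness in that class follows from the unweighted form of Lemma 4 and Gronwall's lemma.

For existence, use the continuous $B_z(Y)$-valued functions for which the norm $\sup_\tau\|\Omega(\tau)\|_\tau$ is finite. By Lemma 4 we can fix $h=h(\alpha)\le1$ so that $\|I_1\|\le\frac14$ and $\|I_2\|\le\frac1{16}$ for all $j$. If $\|W\|_{jh}\le1$, the right side of (5) is a $\frac12$-contraction of the ball of radius $2$. Two solutions obtained in this way satisfy
$$\sup_\tau\|\Omega(\tau)-\Omega'(\tau)\|_\tau\le2\|W-W'\|_{jh}.\tag{6}$$

Apply $(1-I_1)^{-1}$ in (5) and evaluate at the final time. This gives $\Omega((j+1)h)=T_jW+N_j(W)$, where $T_j$ is the linearized flow, $N_j(0)=0$, and
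$$\|N_j(W)-N_j(W')\|_{(j+1)h}\le(\|W\|_{jh}+\|W'\|_{jh})\,\|W-W'\|_{jh}.\tag{7}$$
Moreover,
$$\Pi T_j=e^{h\mathcal A}\Pi,\qquad \|(1-\Pi)T_jW\|_{(j+1)h}\le C_\alpha e^{-jh/4}\|W\|_{jh}.\tag{8}$$
The identity holds because the linearized equation does not couple axial modes. The inequality follows from the extra factor in Lemma 4, since
$$e^{-he^{jh}/4}+\int_0^\infty t^{-3/4}e^{-te^{jh}/4}\,dt\le C_\alpha e^{-jh/4}.$$

### Symmetry and constraints

The flow commutes with rotations about the axis, so it preserves axisymmetry. It also preserves $\bar\nabla\cdot\Omega=0$, because $S$ does and $Q$ is a curl.

Put $H=\alpha\Omega^G+\Omega$. The three $Q$ terms in (1) sum to $\bar\nabla\times(U[H]\times H)$. With $K=(\eta,e^{\tau/2}n)$ and $K\cdot\hat H=0$, Parseval's identity gives
$$\int U[H]\times H\,d\xi\,dz=c\sum_n\int\frac K{|K|^2}\,\big(\hat H(K)\cdot\hat H(-K)\big)\,d\eta=0.$$
Indeed, the integrand is odd, and it is integrable because $Y\subset\dot H^{-1/2}$. Hence the $Q$ terms have zero integral and zero first moments. So $\int\Omega^z$ and $e^{\tau/2}\int\xi\,\Omega^z$ are constant, and (2) is preserved.

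Taking data $\epsilon W$ and letting $\epsilon\to0$ shows that the linearized flow has the same properties. In particular, $Z$ is invariant under $e^{t\mathcal A}$, and both $T_j$ and $N_j$ preserve (2) and axisymmetry.

### Proof of Theorem 1 from Proposition 3

Let $\nu=\kappa\sqrt\alpha$ and define
$$|W|_{\mu,j}=\sup_{t\ge0}e^{\mu t}\|e^{t\mathcal A}\Pi W\|_Y+\|(1-\Pi)W\|_{jh}.$$
Suppose $W$ satisfies (2) at time $jh$. By Proposition 3, $\|W\|_{jh}\le|W|_{\mu,j}\le C_\alpha\|W\|_{jh}$ for $\mu=\frac12$. The same holds for $\mu=\nu$ if $W=W_{\ne}$. In both cases (8) gives
$$|T_jW|_{\mu,j+1}\le(e^{-\mu h}+C_\alpha e^{-jh/4})\,|W|_{\mu,j}.$$

Now take $W=\Omega(jh)$, and set $x_j=|W|_{1/2,j}$ and $y_j=|W_{\ne}|_{\nu,j}$. Since $N_j(W_0)$ is axisymmetric,
$$\Omega_{\ne}((j+1)h)=T_jW_{\ne}+\big(N_j(W)-N_j(W_0)\big)_{\ne}.$$
As long as $x_j\le1$, the next step exists, and (7) yields
$$x_{j+1}\le e^{-h/2}(1+a_j)x_j,\qquad y_{j+1}\le e^{-\nu h}(1+a_j)y_j,\qquad a_j=C_\alpha(e^{-jh/4}+x_j).$$

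Let $R=\exp\big(2C_\alpha\sum_{i\ge0}e^{-ih/4}\big)$, and choose $\varepsilon_\alpha$ so that $Rx_0\le1$. If $x_i\le e^{-ih/4}$ for all $i<j$, then $\prod_{i<j}(1+a_i)\le R$. Hence
$$x_j\le Rx_0e^{-jh/2}\le e^{-jh/4},\qquad y_j\le Ry_0e^{-\nu jh}.$$
By induction, the solution is global and (3) holds at the times $jh$. For intermediate times, use (6) with $W'=0$ and with $W'=W_0$. ∎

## 3. One radial operator

Use the variable $s=r^2/4$. On the angular mode $m\ge1$, $-\Delta$ and the kernel of its inverse are
$$D_m=-\partial_s\,s\,\partial_s+\frac{m^2}{4s},\qquad K_m(s,s')=\frac1m\min\Big(\frac s{s'},\frac{s'}s\Big)^{m/2}.$$
The kernel $K_m$ is positive definite. Put
$$\sigma(s)=\frac{1-e^{-s}}s,\qquad E(s)=e^s-1-s,\qquad \Gamma=\{\zeta\ne0:|\arg\zeta|<\pi/3\}.$$
Fix a bounded holomorphic function $P$ on $\Gamma$. For $\beta>0$, $\delta\in\{0,1\}$ and $\zeta\in\Gamma$, define on $L^2(0,\infty)$
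$$H_\zeta=\zeta^{-1}D_m+\frac{\zeta s}4+P(\zeta s)+i\beta\big(\sigma(\zeta s)-\delta\,\zeta e^{-\zeta s/2}K_me^{-\zeta s/2}\big).$$
Its form domain $\mathcal V$ is that of $D_m+s/4$, which embeds compactly in $L^2$. The other terms are bounded. By (F4), if $u\in L^2$ and $H_1u\in L^2$ in distributions, then $u\in\mathcal V$.

**Lemma 5.** *The eigenvalues $\lambda$ of $H_\zeta$ do not depend on $\zeta$. As $\beta\to\infty$, uniformly in $m$, they satisfy*
$$\operatorname{Re}\lambda\ge(1-o(1))\begin{cases}\sqrt{\beta/2}&\text{if }\delta=0,\ m\ge1,\\ \sqrt{\beta/4}&\text{if }\delta=1,\ m\ge2.\end{cases}$$

*Proof. Step 1: scaling.* By Lax–Milgram, $H_\zeta-\lambda:\mathcal V\to\mathcal V'$ is an isomorphism plus a compact operator. It is holomorphic in $\zeta$. For $a>0$, a dilation conjugates $H_\zeta$ to $H_{a\zeta}$. So the set of $\zeta$ for which $\lambda$ is an eigenvalue is a union of rays. By (F3), it is empty or all of $\Gamma$.

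*Step 2: positivity.* Take $\zeta=e^{i\theta}$, with $\theta=\pi/4$ if $\delta=0$ and $\theta=\pi/12$ if $\delta=1$. Write $\zeta s=x+iy$ and $\zeta s'=x'+iy'$. Then
$$\operatorname{Re}\big(i\sigma(\zeta s)\big)=\frac{\sin\theta-e^{-x}\sin(\theta+y)}s.$$
When $\delta=1$, the real part of the nonlocal term has kernel $\beta K_m(s,s')\,e^{-(x+x')/2}\sin(\theta-\frac y2-\frac{y'}2)$. Use the identity
$$\sin\theta\,\sin(\theta-a-b)=\sin(\theta-a)\sin(\theta-b)-\sin a\sin b.$$
The first product contributes a nonnegative form. Since $0\le K_m\le K_2$ pointwise, the nonlocal contribution to $\operatorname{Re}\langle H_\zeta u,u\rangle$ is at least
$$-\frac\beta{\sin\theta}\langle K_2f,f\rangle,\qquad f=\tfrac12ye^{-x/2}|u|.$$

For $\phi=se^{-as}$, direct integration gives $K_2\phi/\phi=E(as)/(a^3s^2)$. Schur's test with $a=\frac12\cos\theta$ yields
$$\langle K_2f,f\rangle\le\int\frac{K_2\phi}\phi f^2=\frac{2\sin^2\theta}{\cos^3\theta}\int e^{-x}E(x/2)|u|^2.$$
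With $\gamma=\beta\tan\theta$, we conclude that
$$\operatorname{Re}\langle H_\zeta u,u\rangle\ge\cos\theta\,\big\langle(D_1+\tfrac s4+\gamma\rho)u,u\big\rangle-\|P\|_\infty\|u\|^2,\tag{9}$$
where
$$\rho(s)=\frac{\sin\theta-e^{-x}\sin(\theta+y)}{s\sin\theta}-\delta\,\frac{2e^{-x}E(x/2)}{\cos^3\theta}.$$

We have $\rho\sim s/2$ at $0$ and $\rho\sim1/s$ at infinity. We claim that $\rho>0$. Since $\sin(\theta+y)\le\sin\theta+y\cos\theta=(1+x)\sin\theta$,
$$se^x\rho\ge E(x)-\frac{2\delta\,xF}{\cos^4\theta},\qquad F=E(x/2)\ge\frac{x^2}8.$$
Squaring $e^{x/2}=1+\frac x2+F$ gives
$$E(x)=\tfrac14x^2+2F+F^2+xF\ge\tfrac12x^2+F^2+xF\ge(1+\sqrt2)\,xF.$$
The claim follows, because $(1+\sqrt2)\cos^4(\pi/12)>2.4\cdot0.87>2$.

*Step 3: the lower bound.* Fix $c\in(0,1)$. For large $\gamma$,
$$\tfrac s4+\gamma\rho(s)\ge c\min\big(\tfrac{\gamma s}2,\sqrt\gamma\big)=c\sqrt\gamma-c\big(\sqrt\gamma-\tfrac{\gamma s}2\big)_+.$$
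To see this, use $\rho\ge cs/2$ near $0$. Near infinity, use $\rho\ge c^2/s$ and the AM–GM inequality. In between, use $\min\rho>0$.

The function $(\sqrt\gamma-\gamma s/2)_+$ has integral $1$, and
$$\|u\|_\infty^2\le\int|u||u'|\le\int\Big(s|u'|^2+\frac{|u|^2}{4s}\Big)=\langle D_1u,u\rangle.$$
Hence $D_1+s/4+\gamma\rho\ge c\sqrt\gamma$. By (9), $\operatorname{Re}\lambda\ge c\sqrt{\beta\sin\theta\cos\theta}-\|P\|_\infty$. Finally, $\sin\theta\cos\theta$ equals $\frac12$ when $\delta=0$ and $\frac14$ when $\delta=1$. ∎

## 4. The planar operator

Let $k\ge1$ and $\beta=k\alpha/(8\pi)$. On functions $w(s)e^{ik\varphi}$, the operator $-L+\alpha\Lambda$ acts as
$$\mathcal L_kw=D_kw-(sw)'+i\beta(\sigma w-e^{-s}K_kw).$$
Thus
$$e^{s/2}\mathcal L_ke^{-s/2}=H_1\quad\text{with }(m,\delta,P)=(k,1,-\tfrac12).\tag{10}$$
Lemma 5 covers this operator for $k\ge2$. For $k=1$ we remove the nonlocal term.

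Put $b(s)=s-1+2s^2/E(s)$ and
$$H^\sharp=-\partial_s\,s\,\partial_s+\frac{b^2}{4s}+\frac{1-b'}2+i\beta\sigma.$$
The function $E$ has no zero in $\overline\Gamma\setminus\{0\}$. Indeed, a zero $s=x+iy$ would satisfy $e^x\le1+2x$, so that $x<\frac32$ and $|y|<\pi$. But then $E(s)/s^2=\int_0^1(1-a)e^{as}\,da$ is either positive or nonreal.

Also $b(0)=3$, and $b-(s-1)$ decays exponentially in $\overline\Gamma$. Therefore $H^\sharp$ is the operator $H_1$ with $(m,\delta,P)=(3,0,P^\sharp)$, where
$$P^\sharp=\frac{b^2-9}{4s}-\frac s4+\frac{1-b'}2$$
is bounded and holomorphic in $\Gamma$ and tends to $-\frac12$ at infinity.

**Lemma 6.** *An eigenvalue of $\mathcal L_1$ with an eigenfunction not proportional to $s^{1/2}e^{-s}$ is an eigenvalue of $H^\sharp$. Conversely, every eigenvalue of $H^\sharp$ is an eigenvalue of $\mathcal L_1$.*

*Proof.* Let $we^{i\varphi}\in Y$ be smooth on $\mathbb R^2$, as eigenfunctions are by elliptic regularity. Set
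$$M=\int_0^st^{1/2}w\,dt,\qquad M_0=\int_0^ste^{-t}\,dt=-s^2\sigma',\qquad q=\frac M{M_0},\qquad \chi=s^{-1/2}K_1w.$$
Then $q$ is bounded, $\chi'=-M/s^2=\sigma'q$, and $D_1w=-s^{1/2}M'''$. We have
$$\int_0^st^{1/2}\mathcal L_1w\,dt=-sM''-(s-1)M'+\tfrac12M+i\beta(\sigma M-M_0\chi),$$
because both sides vanish at $0$ and have the same derivative. Since $sM_0''+(s-1)M_0'=0$ and $b=s-1+2sM_0'/M_0$, the right side equals
$$M_0\big[-sq''-bq'+\tfrac12q+i\beta(\sigma q-\chi)\big].$$
Differentiating the bracket eliminates $\chi$. With $p=q'$, the result is
$$-(sp'+bp)'+\tfrac12p+i\beta\sigma p.$$
Let $g=e^{s/2}s^{-1/2}M_0$, so that $2sg'/g=b$. Conjugating the last expression by $g$ gives
$$J\mathcal L_1w=H^\sharp Jw,\qquad\text{where }Jw:=gq'=e^{s/2}w-s^{1/2}e^{-s/2}q\in L^2.$$
Now $Jw=0$ only if $q$ is constant, that is, only if $w$ is proportional to $s^{1/2}e^{-s}$. This proves the first assertion.

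For the converse, suppose $\lambda$ is not an eigenvalue of $\mathcal L_1$. Given $\psi\in C_c^\infty(0,\infty)$, put $f=s^{-1/2}\big(M_0\int_0^s\psi/g\big)'$. This function vanishes near $0$, is proportional to $s^{1/2}e^{-s}$ near infinity, and satisfies $Jf=\psi$. For $w=(\mathcal L_1-\lambda)^{-1}f$, the function $we^{i\varphi}$ is smooth, and $(H^\sharp-\lambda)Jw=\psi$. So $H^\sharp-\lambda$ has dense range. Being Fredholm of index zero, it is injective. ∎

### Proof of Proposition 3

For $W=(W^h,w)\in Z\cap D(\mathcal A)$, the horizontal and vertical components decouple:
$$\mathcal AW=\big(LW^h-\alpha(v^G\cdot\nabla W^h-W^h\cdot\nabla v^G),\ (L-\alpha\Lambda)w\big).$$

Suppose first that $W$ is axisymmetric. Then $\nabla\cdot W^h=0$ forces $W^h$ to be azimuthal, and the terms containing $\alpha$ vanish. Each Cartesian component of $W$ has integral zero. By (F1), $\|e^{t\mathcal A}W\|_Y\le e^{-t/2}\|W\|_Y$.

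Now let $-\mathcal AW=\lambda W$ with $0\ne W=W_{\ne}\in Z$. We claim that
$$\operatorname{Re}\lambda\ge(\kappa_*-o(1))\sqrt\alpha.\tag{11}$$
Complex conjugation lets us work with positive angular modes.

*Case $w\ne0$.* Some angular coefficient of $w$ is an eigenfunction of $\mathcal L_k$ with $k\ge1$. If $k\ge2$, apply (10) and Lemma 5, noting that $\beta/4\ge\alpha/(16\pi)$. If $k=1$, the moment condition excludes multiples of $s^{1/2}e^{-s}$. Then apply Lemmas 6 and 5, noting that $\beta/2=\alpha/(16\pi)$.

*Case $W^h\ne0$.* The function $f=\xi\cdot W^h\in Y$ has zero angular mean. It is nonzero: otherwise $W^h$ would be azimuthal and divergence-free, hence axisymmetric. Using $\nabla\cdot W^h=0$ and $\xi\cdot v^G=0$, we get
$$-Lf+\tfrac12f+\alpha v^G\cdot\nabla f=\lambda f.$$
So $\lambda$ is an eigenvalue of $H_1$ with $(m,\delta,P)=(k,0,0)$ for some $k\ge1$. Lemma 5 gives (11), since $\beta/2\ge\alpha/(16\pi)$.

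Choose $\alpha_0$ so that, for $\alpha\ge\alpha_0$, the right side of (11) exceeds $\kappa\sqrt\alpha$ and $\kappa\sqrt\alpha\ge\frac12$. By (F2), the second bound of Proposition 3 holds. The first follows by adding the axisymmetric part. ∎

This completes the proof of Theorem 1.

## 5. Optimality

Let $\beta=\alpha/(8\pi)$ and $\zeta=e^{i\pi/4}$. We look for an eigenfunction far from the core, near $s=2\sqrt\beta$. Eigenvalues of this type were predicted for a model operator in [GGN].

**Lemma 7.** *For large $\beta$, $H^\sharp$ has an eigenvalue within distance $\frac12$ of $\zeta\sqrt\beta$.*

*Proof.* By Lemma 5, it suffices to find an eigenvalue of $B=H^\sharp_\zeta-\zeta\sqrt\beta$ in the disc $|\lambda|\le\frac12$. Introduce a new variable $x$ by $s=2\sqrt\beta+\beta^{1/4}x$. Then
$$B=-\zeta^{-1}\partial_x(2+\beta^{-1/4}x)\partial_x+V,\qquad V=\frac{\zeta x^2}{8+4\beta^{-1/4}x}+\frac9{4\zeta s}+P^\sharp(\zeta s)-\frac{\zeta\beta e^{-\zeta s}}s.$$
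The coefficients converge locally uniformly to those of
$$B_\infty=-2\zeta^{-1}\partial_x^2+\tfrac18\zeta x^2-\tfrac12.$$
For $\phi=e^{-\zeta x^2/8}$ and integers $j\ge0$,
$$B_\infty(x^j\phi)=jx^j\phi-2\zeta^{-1}j(j-1)x^{j-2}\phi.\tag{12}$$

For large $\beta$ we also have
$$\sqrt2\operatorname{Re}V\ge\tfrac1{12}\min(x^2,\sqrt\beta)-C.\tag{13}$$
If $s\ge\beta^{1/4}$, this follows from the first term of $V$, since the others are bounded. If $s\le\beta^{1/4}$, use the function $\rho$ of Lemma 5 with $\delta=0$. It satisfies $\rho\ge\min(s/4,c/s)$ for some $c>0$, so
$$\sqrt2\operatorname{Re}V\ge\frac9{4s}+\beta\rho-\sqrt\beta-C\ge\tfrac12\sqrt\beta-C.$$

Suppose the disc contains no eigenvalue along a sequence $\beta\to\infty$. Since $B_\infty\phi=0$, testing on cutoffs of $\phi$ shows that $\|B^{-1}\|\to\infty$. By the maximum principle for the resolvent, there are $\lambda_\beta$ with $|\lambda_\beta|=\frac12$, and unit vectors $u_\beta\in L^2(dx)$, such that $(B-\lambda_\beta)u_\beta\to0$.

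Pair this with $u_\beta$ and take real parts. By (13),
$$\int(2+\beta^{-1/4}x)|u_\beta'|^2+\min(x^2,\sqrt\beta)|u_\beta|^2\,dx\le C.$$
Extend $u_\beta$ by zero. By Rellich's theorem, a subsequence converges in $L^2(\mathbb R)$ to a unit vector $u$ with $B_\infty u=\lambda u$ and $|\lambda|=\frac12$.

Since $\lambda$ is not an integer, (12) and induction give $\int x^j\phi u\,dx=0$ for all $j$. The Fourier transform of $\phi u$ is entire, and all its derivatives vanish at $0$. Hence $u=0$, a contradiction. ∎

### Proof of Theorem 2

By reflection we may take $\alpha>0$. The lower bound on $\Sigma$ is (11).

By Lemmas 7 and 6, $-L+\alpha\Lambda$ has an eigenfunction $w$ in angular mode $1$ whose eigenvalue satisfies $|\lambda-\zeta\sqrt\beta|\le\frac12$. The first moments of $w$ vanish, because under the linear flow they evolve as $e^{-\tau/2}$, while $\lambda\ne\frac12$. Thus
$$\Sigma(\alpha)\le\operatorname{Re}\lambda\le\kappa_*\sqrt\alpha+\tfrac12.$$

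Finally, suppose (3) holds for some $\kappa$. Apply it to the data $\epsilon(\operatorname{Re}w)e_z$ and $\epsilon(\operatorname{Im}w)e_z$, divide by $\epsilon$, and let $\epsilon\to0$ using (7). This gives $e^{-jh\operatorname{Re}\lambda}\le Ce^{-jh\kappa\sqrt\alpha}$ for all $j$. Hence $\kappa\sqrt\alpha\le\kappa_*\sqrt\alpha+\frac12$, which fails for large $\alpha$ if $\kappa>\kappa_*$. ∎

The rate $e^{-\tau/2}$ in (3) is also sharp, since $\epsilon e^{-\tau/2}(\nabla^\perp G,0)$ solves (1) exactly.
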